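\documentclass[a4paper,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\IN}{m_{\mathrm{in}}}
\newcommand{\OUT}{m_{\mathrm{out}}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Robustifying Sparse Matrix Multiplication by Splitting Blocks}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Robust sparse matrix multiplication asks for an entry-wise approximation of the product of two $n\times n$ matrices, with an error that does not depend on the $k$ largest entries of the product. Bringmann, Fischer and Nakos (2026) proved that an exact algorithm taking time $T(n,\IN,\OUT)$ on $\IN$ input and $\OUT$ output nonzeros yields a robust algorithm taking time $O(n\log^4 n+T(n,\IN,k)\log^3 n)$. Their proof combines tail-norm estimators, an approximation scheme for a knapsack problem, a budget allocation procedure, and a heavy-hitter sketch based on error-correcting codes.

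We give a short proof, with the bound $O((n+T(n,\IN,k))\log^3 n)$, that needs none of these components. The reduction is a single loop. It keeps the columns of the product partitioned into blocks, hashes each column into a table proportional to its number of blocks, and halves the $O(k)$ blocks that look largest. The analysis rests on one invariant and on the inequalities of Markov, Cauchy--Schwarz and Hoeffding.
\end{abstract}

\section{Introduction}\label{sec:intro}
Two $n\times n$ matrices can be multiplied much faster than in the worst case if the number $\IN$ of nonzeros in the input and the number $\OUT$ of nonzeros in the output are small; see~\cite{ABFK24} for algorithms and history. Output sparsity is fragile, however. A tiny perturbation can make every entry of the product nonzero, even though only a few entries matter.

\subparagraph*{The Robust Problem}
Sparse recovery suggests a remedy: allow an error that is governed by what remains once the $k$ largest entries are removed. For matrix products this idea is due to Pagh~\cite{Pagh13}, who obtained time $\widetilde O(\IN+nk)$. We use the formulation of Bringmann, Fischer and Nakos~\cite{BFN26}. Write $X_{-k}$ for the matrix $X$ with its $k$ entries of largest absolute value replaced by zeros.

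\begin{definition}[Robust Sparse Matrix Multiplication]\label{def:robust}
The input consists of $A,B\in\Real^{n\times n}$, given as lists of $\IN$ nonzeros in total, and an integer $k\ge1$. The output is a matrix $C$ with
\[
  \norm{AB-C}_\infty\le\frac{1}{\sqrt k}\,\norm{(AB)_{-k}}_F .
\]
\end{definition}

\subsection{Main Result: A Simpler Reduction}
The main theorem of~\cite{BFN26} says that this problem is no harder than its exact counterpart, up to logarithmic factors. Our contribution is an elementary proof of that theorem.

\begin{theorem}[Robustifying Reduction]\label{thm:main}
Assume that two $n\times n$ matrices with at most $\IN$ nonzeros in total, whose product has at most $\OUT$ nonzeros, can be multiplied in time $T(n,\IN,\OUT)$. Then a randomized algorithm solves robust sparse matrix multiplication with high probability in time
\[
  O\big(n\log^3 n+\log^3 n\cdot T(n,\IN,k)\big).
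\]
\end{theorem}

The error guarantee and the factor $\log^3 n$ in front of $T$ are those of~\cite{BFN26}; the additive term there is $n\log^4 n$. The algorithmic consequences therefore carry over. For example:

\begin{corollary}[\cite{BFN26}]\label{cor:fast}
A randomized algorithm solves robust sparse matrix multiplication in time $\widetilde O((\IN+k)^{1.346})$.
\end{corollary}

\subsection{Related Work: Budgets and Dyadic Search}
To our knowledge, the only earlier proof of the reduction is the one in~\cite{BFN26}. It estimates the tail norms of every column at all scales, and combines them into an estimate of $\norm{(AB)_{-k}}_F$ by approximating a multiple-choice knapsack instance. From this it derives a budget for each column, and then runs a heavy-hitter sketch that is decoded with Spielman's codes. We keep its way of calling the exact algorithm: columns with equal sketch size are grouped, the sketch is applied to $A$, and the resulting product is cut into pieces with at most $k$ entries. All the other steps are replaced. The price is $O(\log n)$ rounds of adaptivity in place of two. This is irrelevant for \cref{thm:main}, but it means that we do not recover the two-pass distributed protocol of~\cite{BFN26}.

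Our ingredients are well known. Searching for large coordinates in a tree of intervals is the dyadic trick of Cormode and Muthukrishnan~\cite{CM05}; see~\cite{KNPW11} for an $\ell_2$ version. Shwartz and Nadler~\cite{SN15} use such a search to find the entries of a covariance matrix above a known threshold. Our measurements are the random signed sums of Alon, Matias and Szegedy~\cite{AMS99}, hashed as in Count-Sketch~\cite{CCF02} but with whole intervals as keys, as in the partition heavy hitters of Larsen, Nelson, Nguyen and Thorup~\cite{LNNT16}.

Two further works are close in spirit. For exact products, Abboud, Bringmann, Fischer and K\"unnemann~\cite{ABFK24} refine a set of candidate positions recursively and size their hash tables by the number of candidates. For batch sparse recovery, Andoni, Kamma, Krauthgamer and Price~\cite{AKKP18} repeatedly retire the columns of smallest estimated residual, and so do not need to know the tail norm; they bound the total error rather than the entry-wise error. What we add is the observation that, in a dyadic search run on all columns together, the number of blocks in a column is already a sufficient budget for it, even in the presence of noise.

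\subsection{Technical Overview}
Let $X=AB$, and let $\tau=\norm{X_{-k}}_F/\sqrt k$ be the permitted error. The algorithm never computes or estimates $\tau$. A \emph{block} is an interval of entries within one column of $X$.

\subparagraph*{Warm-Up: Known Block Norms}
Among any disjoint blocks, only $O(k)$ can have norm $\Omega(\tau)$. Suppose we could estimate block norms up to a constant factor and a small fraction of $\tau$. Start with the $n$ columns as \emph{active} blocks. In each round, halve the $O(k)$ active blocks with the largest estimates and \emph{retire} the others. Then the following invariant holds:
\begin{equation}\label{eq:inv}
  \text{every retired block has norm at most }\tau. \tag{$*$}
\end{equation}
After $\lceil\log_2 n\rceil$ rounds there are $O(k)$ active single entries, and all other entries may be reported as zero.

\subparagraph*{The Invariant Supplies the Estimates}
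Suppose that a column currently consists of $N$ blocks, active or retired. Hash its intervals, with random signs on the entries, into a table whose size is a large constant times $N$. A given active block probably avoids all other active blocks, so it does not matter how large they are. By \eqref{eq:inv}, the retired blocks have total squared norm at most $N\tau^2$, so they disturb its bucket by only a small fraction of $\tau$. This is the accuracy that the warm-up requires. In the last round, the same estimates give the values of the surviving entries.

\subparagraph*{The Cost}
The whole search makes $O(k\log n)$ splits, so after the first round the tables have total size $O(k\log n)$. They can be filled by $O(\log n)$ exact products with $k$ outputs each. The number of rounds and the repetitions per round contribute the other two logarithms.

\subsection{Outline}
\Cref{sec:prelims} fixes conventions. \Cref{sec:search} describes the search and proves it correct. \Cref{sec:reduction} implements it with exact sparse matrix multiplication.

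\section{Preliminaries}\label{sec:prelims}
Let $[n]=\{1,\dots,n\}$, and assume $n\ge2$. The notation $\widetilde O$ hides factors polylogarithmic in $n$.

\subparagraph*{Matrix Notation}
The entries of $X$ are $X[i,j]$, their largest absolute value is $\norm X_\infty$, and $\norm X_F$ is the Frobenius norm. The \emph{norm} of a set $u$ of positions is $\norm{X_u}=(\sum_{(i,j)\in u}X[i,j]^2)^{1/2}$. All ties are broken arbitrarily.

\subparagraph*{Machine Model}
As in~\cite{BFN26}, the model is the word RAM with $O(\log n)$-bit fixed-precision entries, or the real RAM. We call the exact algorithm the \emph{oracle}. Outside the oracle, matrix entries are only added, subtracted and compared. Since the oracle reads its input and writes its output, we take $T(n,\IN,k)=\Omega(\IN+k)$.\footnote{Large $k$ is no exception. If $k\ge\min\{n,\IN\}^2$, then $AB$ has at most $k$ nonzeros and one oracle call solves the problem. Otherwise, the outer product of two vectors with $\lfloor\sqrt k/2\rfloor$ nonzeros each is an admissible instance, so $T(n,\IN,k)=\Omega(k)$.}

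\subparagraph*{Randomization}
\emph{With high probability} means with probability at least $1-n^{-c}$, for any desired constant $c$. The oracle may itself be correct only with high probability. We call it $O(\log^3 n)$ times, so by a union bound we may treat it as correct.

\subsection{Tools from Probability}
We use Markov's inequality in the following form, which is also valid for $t=0$: if $t\ge0$ and $\Ex[Z^2]\le pt^2$, then $\Pr[|Z|>t]\le p$. Hoeffding's inequality~\cite{Hoeffding63} says that the fraction of successes in $R$ independent trials exceeds its mean by $\delta>0$ or more with probability at most $e^{-2\delta^2R}$, and likewise for falling below its mean. Finally, we need a standard case of the Paley--Zygmund inequality.

\begin{lemma}[Random Signs]\label{lem:signs}
Let $x$ be a real vector and $S=\sum_i\sigma_ix_i$, where the $\sigma_i\in\{-1,1\}$ are independent and uniform. Then $\Ex[S^2]=\norm x_2^2$ and $\Pr[|S|\ge\frac12\norm x_2]\ge\frac3{16}$.
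\end{lemma}
\begin{proof}
The case $x=0$ is trivial, so scale to $\norm x_2=1$. Expanding gives $\Ex[S^2]=1$ and $\Ex[S^4]=3-2\sum_ix_i^4\le3$. Let $p=\Pr[|S|\ge\frac12]$. By Cauchy--Schwarz, $1=\Ex[S^2]\le\frac14+\sqrt{3p}$, so $p\ge\frac3{16}$.
\end{proof}

\section{Block Splitting}\label{sec:search}
Fix $X\in\Real^{n\times n}$ and $k\ge1$, and set
\[
  \tau=\frac{\norm{X_{-k}}_F}{\sqrt k},\qquad K=1025k,\qquad L=\lceil\log_2 n\rceil .
\]
Let $R=\Theta(\log n)$ be a sufficiently large multiple of $8$. This section proves the following statement; running time is left to \cref{sec:reduction}.

\begin{theorem}[Block Splitting]\label{thm:search}
With high probability, the algorithm below returns a matrix $C$ with $\norm{X-C}_\infty\le\tau$.
\end{theorem}

\subsection{The Algorithm}
For $0\le\ell\le L$, the \emph{level-$\ell$ intervals} are the nonempty sets $\{i\in[n]:\lceil i/2^\ell\rceil=p\}$ for $p=1,2,\dots$. A \emph{level-$\ell$ block} is a set $I\times\{j\}$, where $I$ is a level-$\ell$ interval and $j\in[n]$. Thus level-$L$ blocks are whole columns and level-$0$ blocks are single positions. A block of level $\ell>0$ is the disjoint union of one or two blocks of level $\ell-1$, its \emph{children}.

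The algorithm maintains a partition of $[n]\times[n]$ into \emph{active} and \emph{retired} blocks. Initially it consists of the $n$ columns, all active. The rounds are numbered $\ell=L,L-1,\dots,0$. At the start of round $\ell$ all active blocks have level $\ell$, and the round proceeds as follows.

\begin{enumerate}
\item \emph{Choose table sizes.} For each column $j$ containing an active block, let $N_j$ be its number of blocks, active or retired. Let $w_j$ be the smallest power of two with $w_j\ge2^{12}N_j$.

\item \emph{Measure.} Repeat the following $R$ times independently. Draw independent uniform signs $\sigma_1,\dots,\sigma_n$. For each table size $w$ in use, assign to every level-$\ell$ interval $I$ an independent uniform bucket $h_w(I)\in[w]$, and write $h_w(i)=h_w(I)$ for $i\in I$. For each active block $u=I\times\{j\}$, record the \emph{sample}
\[
  Y_u=\sum_{i\in[n]:\ h_{w_j}(i)=h_{w_j}(I)}\sigma_i\,X[i,j].
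\]

\item \emph{Split, if $\ell>0$.} The \emph{score} of an active block is the $(R/8)$-th largest absolute value among its $R$ samples. Select the $K$ active blocks of highest score, or all of them if there are fewer. Retire the other active blocks, and replace each selected block by its children, which are active.

\item \emph{Output, if $\ell=0$.} For each active block $\{(i,j)\}$, let $C[i,j]$ be a median of its $R$ samples. All other entries of $C$ are zero.
\end{enumerate}

\subsection{Bounding the Noise}
Fix the partition at the start of a round, and consider one repetition of Step~2. Without hash collisions, the sample of $u=I\times\{j\}$ would be $S_u=\sum_{i\in I}\sigma_iX[i,j]$.

\begin{lemma}[One Sample]\label{lem:sample}
Suppose that every retired block has norm at most $\tau$. Then for every active block $u$:
\begin{enumerate}
\item[(a)] $\Pr[|Y_u-S_u|>\tau/8]\le\frac1{32}$.
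\item[(b)] If $\norm{X_u}>\tau$, then $\Pr[|Y_u|>\tau/4]\ge\frac5{32}$.
\item[(c)] If $\norm{X_u}\le\tau/32$, then $\Pr[|Y_u|>\tau/4]\le\frac3{32}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u=I\times\{j\}$ and $h=h_{w_j}$. Column $j$ has fewer than $N_j$ other active blocks. The probability that the interval of at least one of them lands in bucket $h(I)$ is at most $N_j/w_j\le2^{-12}$. If this does not happen, then $Y_u-S_u$ equals
\[
  Z=\sum_{i\in D:\ h(i)=h(I)}\sigma_i\,X[i,j],
\]
where $D$ is the set of rows $i$ for which $(i,j)$ lies in a retired block. We bound $Z$ without any conditioning. Each $i\in D$ lies outside $I$, so $\Pr[h(i)=h(I)]=1/w_j$. The independent signs cancel all cross terms, and the column has at most $N_j$ retired blocks. Hence
\[
  \Ex[Z^2]=\frac1{w_j}\sum_{i\in D}X[i,j]^2\le\frac{N_j\tau^2}{w_j}\le\frac1{64}\Big(\frac\tau8\Big)^2 .
\]
By Markov's inequality and a union bound, the probability in (a) is at most $\frac1{64}+2^{-12}\le\frac1{32}$.

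For (b), \cref{lem:signs} gives $|S_u|>\tau/2$ with probability at least $\frac3{16}$. By (a), we then have $|Y_u|>\tau/4$ with probability at least $\frac3{16}-\frac1{32}=\frac5{32}$.

For (c), we have $\Ex[S_u^2]=\norm{X_u}^2\le\frac1{16}(\tau/8)^2$, so $|S_u|>\tau/8$ with probability at most $\frac1{16}$. By (a), we then have $|Y_u|>\tau/4$ with probability at most $\frac1{16}+\frac1{32}=\frac3{32}$.
\end{proof}

\subsection{Maintaining the Invariant}
The definition of $\tau$ enters the proof only through the next observation.

\begin{lemma}[Few Large Blocks]\label{lem:count}
Among any pairwise disjoint blocks, at most $K$ have norm greater than $\tau/32$.
\end{lemma}
\begin{proof}
At most $k$ of the blocks contain one of the $k$ largest entries of $X$. The squared norms of the others sum to at most $\norm{X_{-k}}_F^2=k\tau^2$, so at most $1024k$ of these squared norms exceed $\tau^2/1024$. (If $\tau=0$, none does.)
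\end{proof}

\begin{proof}[Proof of \cref{thm:search}]
Invariant \eqref{eq:inv} holds initially, as no block is retired. Condition on any history for which it holds at the start of round $\ell$. The round uses fresh randomness, so \cref{lem:sample} applies to each of its $R$ independent repetitions.

Suppose $\ell>0$. The score of a block exceeds $\tau/4$ if and only if at least a $\frac4{32}$ fraction of its samples exceed $\tau/4$ in absolute value. Apply \cref{lem:sample}(b,c), Hoeffding's inequality with $\delta=\frac1{32}$, and a union bound over the at most $n^2$ active blocks. Except with probability $n^2e^{-R/512}$, every active block $u$ satisfies
\[
  \norm{X_u}>\tau\quad\Longrightarrow\quad\operatorname{score}(u)>\tau/4\quad\Longrightarrow\quad\norm{X_u}>\tau/32 .
\]
By the second implication and \cref{lem:count}, at most $K$ scores exceed $\tau/4$, so Step~3 selects all blocks with such a score. By the first implication, it retires no block of norm greater than $\tau$. Thus \eqref{eq:inv} is preserved.

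Suppose $\ell=0$. If $(i,j)$ lies in a retired block, then $C[i,j]=0$ and $|X[i,j]|\le\tau$ by \eqref{eq:inv}. Now let $u=\{(i,j)\}$ be active. Here $S_u=\sigma_iX[i,j]$, so the median in Step~4 is to be taken with this known sign removed, as in Count-Sketch. That is, writing $r$ for the index of the repetition, Step~4 sets
\[
  C[i,j]=\operatorname*{median}_{r\in[R]}\ \sigma_i^{(r)}\,Y_u^{(r)} .
\]
Since $|\sigma_iY_u-X[i,j]|=|Y_u-S_u|$, \cref{lem:sample}(a) shows that each of these $R$ values is within $\tau/8$ of $X[i,j]$ with probability at least $\frac{31}{32}$. By Hoeffding's inequality, except with probability $e^{-R/512}$, more than half of them are, and then $|C[i,j]-X[i,j]|\le\tau/8$.

Over all rounds the failure probability is at most $(L+1)n^2e^{-R/512}$, which is at most $n^{-c}$ for a suitable $R=\Theta(\log n)$.
\end{proof}

\section{Robustifying Reduction}\label{sec:reduction}
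We now run the algorithm on $X=AB$. Abbreviate $T=T(n,\IN,k)$. Only Step~2 accesses $X$, and it is implemented by the following lemma.

\begin{lemma}[Filling the Tables]\label{lem:tables}
Let $H\in\{-1,0,1\}^{w\times n}$ have one nonzero per column, where $w=O(n)$, and let $B'$ consist of $d\ge1$ of the columns of $B$. Then all entries of $HAB'$ can be computed in time $O((1+wd/k)(n+T))$.
\end{lemma}
\begin{proof}
Each nonzero of $A$ contributes to exactly one entry of $HA$. So $HA$ has no more nonzeros than $A$, and radix sorting the contributions computes it in time $O(n+\IN)$.

Let $a=\min\{w,n,k\}$ and $b=\lfloor k/a\rfloor\ge k/(2a)$. Cut $HA$ into groups of at most $a$ rows and $B'$ into groups of at most $b$ columns, and multiply every pair of groups. Each such product has all dimensions at most $n$, at most $\IN$ input nonzeros, and at most $ab\le k$ output entries. After padding with zeros, the oracle computes it in time $T$. Preparing the call and storing the result take time $O(n+\IN+k)=O(n+T)$. The number of calls is
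\[
  \Big\lceil\frac wa\Big\rceil\Big\lceil\frac db\Big\rceil
  \le\frac{2w}a\Big(1+\frac{2ad}k\Big)
  =2\max\Big\{1,\frac wn,\frac wk\Big\}+\frac{4wd}k
  =O\Big(1+\frac{wd}k\Big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
By \cref{thm:search}, the output satisfies \cref{def:robust} with high probability. It remains to bound the time, starting with one repetition of Step~2.

In round $L$ there is only one interval, so the samples are the entries of the row vector $(\sigma^\top A)B$. We compute it directly in time $O(n+\IN)$.

Consider a later round, and let $J$ be the set of columns containing an active block. Let $s_j$ be the number of blocks of column $j$ that Step~3 has selected so far. Each selection increases the number of blocks in the column by at most one, and $s_j\ge1$ for $j\in J$. Hence $N_j\le1+s_j\le2s_j$ for $j\in J$. At most $K$ blocks are selected per round, so
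\[
  \sum_{j\in J}w_j\le2^{13}\sum_{j\in J}N_j\le2^{14}KL=O(k\log n).
\]
Group the columns into the sets $J_w=\{j\in J:w_j=w\}$. The table sizes are powers of two and at most $2^{13}n$, so $O(\log n)$ groups are nonempty. For each of them, let $H_w$ be the $w\times n$ matrix whose $i$-th column has the single nonzero $\sigma_i$ in row $h_w(i)$. For an active block $u=I\times\{j\}$ with $j\in J_w$ we have
\[
  Y_u=(H_wAB)[h_w(I),j].
\]
Applying \cref{lem:tables} to $H_w$ and the columns $J_w$ of $B$ therefore yields all samples, in time
\[
  \sum_{w:\,J_w\ne\emptyset}O\Big(\Big(1+\frac{w|J_w|}k\Big)(n+T)\Big)=O((n+T)\log n).
\]
There are $(L+1)R=O(\log^2 n)$ repetitions in all, which take time $O((n+T)\log^3 n)$.

For the other steps we store only the counters $N_j$ and the at most $\max\{n,2K\}$ active blocks with their samples. With linear-time selection, these steps take time $O((n+k)R)$ per round, which is dominated by Step~2. The output is a list of at most $2K$ entries.
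\end{proof}

\subsection{Consequences of the Reduction}
The additive term in \cref{thm:main} is harmless even when $\IN$ is much smaller than $n$. In time $O(\IN\log n)$ we can discard all indices that occur in no nonzero of $A$ or $B$ and renumber the at most $2\IN$ others. We then run the algorithm in this smaller dimension, keeping $R=\Theta(\log n)$ and regarding the oracle's inputs as sparse $n\times n$ matrices. The total time becomes $O(\log^3 n\cdot T(n,\IN,k))$.

\begin{proof}[Proof of \cref{cor:fast}]
Abboud, Bringmann, Fischer and K\"unnemann~\cite{ABFK24} give a randomized exact algorithm running in time $O((\IN+\OUT)^{1.346})$. Use it as the oracle, after the renumbering just described.
\end{proof}

\end{document}
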